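\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title[Sharp heat kernel estimates for Brox's diffusion]{Sharp heat kernel estimates and a local limit theorem for Brox's diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

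\begin{abstract}
Brox's diffusion is the Brownian motion in a one-dimensional Brownian potential. We determine its annealed heat kernel up to multiplicative constants for all times and all pairs of points, with the same exponent in the upper and the lower bound. This removes the $\log\log t$ factors from the on-diagonal estimate of Chen and Wang and extends it to the whole space-time range. We also prove that the annealed kernel is asymptotic to the rescaled Kesten--Golosov density at distances $o(\log^3t)$, and we compute the correction that appears at distances of order $\log^3t$. For the quenched kernel in small time we obtain Gaussian bounds with a random error of order $t^{1/3}[\log(|x|+|y|)]^{2/3}$, which is optimal in both directions. The proofs use the Riccati equation for the resolvent and a complex scaling of the operator that governs its average.

\medskip
\noindent\textbf{Keywords:} Brox's diffusion; heat kernel estimate; local limit theorem; Riccati equation; complex scaling

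\medskip
\noindent\textbf{MSC 2020:} 60K37; 60J60; 60J35; 60F10.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background}
Let $W$ be a two-sided standard Brownian motion with $W(0)=0$, with law $\Pp$ and expectation $\Ee$. Brox's diffusion $X$ is the formal solution of
\[
\mathrm dX(t)=-\tfrac12\dot W(X(t))\dd t+\mathrm dB(t),
\]
where $B$ is an independent Brownian motion. More precisely, given $W$, it is the diffusion with generator
\[
\mathcal L=\frac12e^{W(x)}\frac{\mathrm d}{\mathrm dx}\Big(e^{-W(x)}\frac{\mathrm d}{\mathrm dx}\Big).
\]
We write $\bP^x$ and $\bE^x$ for its quenched law and expectation, and $\tau_y$ for the hitting time of $y$. The process is symmetric with respect to $\mu(\mathrm dx)=e^{-W(x)}\dd x$. Let $p^X(t,x,y)$ be its heat kernel with respect to $\mu$. Then $p(t,x,y)=p^X(t,x,y)e^{-W(y)}$ is its transition density with respect to the Lebesgue measure. Throughout the paper, $d=|x-y|$.

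Brox \cite{Brox} and Schumacher \cite{Sch} showed that, as for Sinai's walk \cite{Si}, $X(t)/\log^2t$ converges in law under the annealed measure. The limit law was identified by Kesten \cite{Kes} and Golosov \cite{Gol}. Its density is
\[
\varphi(v)=\frac2\pi\sum_{n=0}^\infty\frac{(-1)^n}{2n+1}e^{-(2n+1)^2\pi^2|v|/8}=\frac12P\Big(\sup_{s\le |v|}|B(s)|<1\Big).
\]
Logarithmic asymptotics for the tails of $X(t)$ were obtained by Taleb \cite{Tal} for large deviations and by Hu and Shi \cite{HS} for moderate deviations. For Sinai's walk, Devulder \cite{Dev} proved an annealed local limit theorem, which gives an equivalent of the transition probabilities at distances $O(\log^2n)$.

Heat kernel estimates for $X$ were established by Chen and Wang \cite{CW}. Let $\alpha\in(0,1/2)$. For $t\le1$ they proved quenched Gaussian bounds with the error factors
\begin{equation}\label{cw1}
\exp\big(-C(\omega)t^2[\log(2+|x|+|y|)]^{2/\alpha}\big)\quad\text{and}\quad\exp\big(C(\omega)t^3[\log(2+|x|+|y|)]^{3/\alpha}\big)
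\end{equation}
in the lower and the upper bound respectively. For large $t$ they proved that
\begin{equation}\label{cw2}
\frac{1}{C(\log t)^2(\log\log t)^{11}}\le\Ee[p(t,x,x)]\le\frac{C(\log\log t)^{4+1/(2\alpha)}}{(\log t)^2}.
\end{equation}
Later, Wang, Yang and Zhang \cite{WYZ} proved Varadhan's formula $t\log p(t,x,y)\to-d^2/2$ as $t\to0$, locally uniformly, together with its annealed version. In the physics literature the Laplace transform of $\Ee[p(t,x,x)]$ has long been known in closed form; see \cite{BCGL,CD}. Comtet and Dean \cite{CD} also derived $\varphi$ from the averaged resolvent by a formal asymptotic argument.

\subsection{Main results}
We begin with the quenched estimates.

\begin{theorem}\label{t1}
\begin{itemize}
\item[(i)] Let $\varepsilon\in(0,1)$ and $T\ge1$. There are a non-random constant $C$ and a finite random variable $R_0\ge3$ such that, almost surely, for all $t\in(0,T]$ and $x,y\in\R$,
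\[
t^{-1/2}\exp\Big(-\frac{(1+\varepsilon)d^2}{2t}-C\Delta\Big)\le p(t,x,y)\le t^{-1/2}\exp\Big(-\frac{(1-\varepsilon)d^2}{2t}+C\Delta\Big),
\]
where $\Delta=1+t^{1/3}[\log(R_0+|x|+|y|)]^{2/3}$.
\item[(ii)] For every $c>0$ there is $c'>0$ such that, for each $t>0$, almost surely the quotient
\[
\frac{\log p(t,x,y)+c\,d^2/t}{t^{1/3}[\log(|x|+|y|)]^{2/3}}
\]
has $\liminf\le-c'$ and $\limsup\ge c'$ as $|x|+|y|\to\infty$.
\end{itemize}
\end{theorem}

To state the annealed estimates, define for $\lambda>0$
\begin{equation}\label{form}
\hh_\lambda(\phi)=\int_0^\infty\Big[\frac12(1-e^{-r})|\phi'(r)|^2+4\lambda(e^r-1)|\phi(r)|^2\Big]\dd r,\qquad E(\lambda)=\inf_{\|\phi\|=1}\hh_\lambda(\phi),
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\R_+,\mathrm dr)$. Let
\[
I(v)=\sup_{\lambda>0}\big(vE(\lambda)-\lambda\big),\qquad v\ge0.
\]
The notation $A\asymp B$ means that $A/B$ lies between two positive non-random constants.

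\begin{theorem}\label{t2}
For all $t>0$ and $x,y\in\R$,
\[
\Ee[p(t,x,y)]\asymp\frac{\exp\big(-tI(d/t)\big)}{\sqrt{t\wedge(\Lambda^4+d\Lambda)}},\qquad\text{where }\Lambda=\log\Big(e+\frac t{1+d}\Big).
\]
Moreover, $I(0)=0$, $I(v)\sim\pi^2v/(8\log^2v)$ as $v\downarrow0$, and $\sup_{v\ge0}|I(v)-v^2/2|<\infty$.
\end{theorem}

\begin{theorem}\label{t3}
Let $K>0$ and let $\gamma$ be Euler's constant. As $t\to\infty$, uniformly for $d\le K\log^3t$,
\[
\Ee[p(t,x,y)]=\frac{1+o(1)}{\log^2t}\,\varphi\Big(\frac d{\log^2t}\Big)\,\frac{(8e^{2\gamma})^{-\theta}}{\Gamma(1+\theta)},\qquad\text{where }\theta=\frac{\pi^2d}{4\log^3t}.
\]
\end{theorem}

\begin{corollary}\label{c1}
\begin{itemize}
\item[(i)] As $t\to\infty$, $\ \sup_{x,y}\big|(\log t)^2\,\Ee[p(t,x,y)]-\varphi(d/\log^2t)\big|\to0$.
\item[(ii)] For $t\in(0,1]$ and $x,y\in\R$, $\ \Ee[p(t,x,y)]\asymp t^{-1/2}e^{-d^2/(2t)}$.
\end{itemize}
\end{corollary}

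\begin{remark}
\begin{itemize}
\item[(i)] Write $\ell$ for the logarithm in \eqref{cw1}. The exponents there are at least of the order of $(t\ell^2)^2$ and $(t\ell^2)^3$. Theorem \ref{t1} replaces both by $(t\ell^2)^{1/3}$, so it contains \cite[Theorem 1.1]{CW}. By part (ii), this order cannot be lowered in either bound, whatever Gaussian constant is used. Theorem \ref{t1} and Corollary \ref{c1}(ii) also strengthen the two formulas of \cite{WYZ} in the case of Brox's diffusion.
\item[(ii)] Theorem \ref{t2} shows that the iterated logarithms in \eqref{cw2} can be dropped. For large $t$ its prefactor is of order $(\log t)^{-2}$ when $d\le\log^3t$, of order $(d\Lambda)^{-1/2}$ when $\log^3t\le d\le t$, and of order $t^{-1/2}$ when $d\ge t$. The last two ranges are those in which \cite{HS,Tal} give logarithmic asymptotics for tail probabilities. Propositions \ref{small} and \ref{large} provide asymptotic equivalents there as well.
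\item[(iii)] The case $d=0$ of Theorem \ref{t3} is not new: it follows from the formula in \cite{BCGL,CD} and a Tauberian theorem, because $p(t,x,x)$ is monotone in $t$. This monotonicity fails off the diagonal. Corollary \ref{c1}(i) is the analogue of Devulder's theorem. Theorem \ref{t3} goes one power of $\log t$ further and shows where the approximation by $\varphi$ ends, since its last factor is at most $(8e^\gamma)^{-\theta}$.
\item[(iv)] The annealed arguments use the Brownian nature of $W$ and do not cover Sinai's walk. We do not study the quenched kernel as $t\to\infty$.
\end{itemize}
\end{remark}

\subsection{Approach}
All three theorems are deduced from the resolvent of $X$. It can be written in terms of two stationary solutions of a Riccati equation; this is Kotani's lemma \cite{KT}, and it is also the starting point of \cite{BCGL,CD,HS,Tal}. A monotonicity formula gives a bound of Combes--Thomas type \cite{CT} for complex spectral parameters. Together with a count of the oscillations of $W$, this yields Theorem \ref{t1}.

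After averaging, the resolvent at distance $d$ becomes a matrix element of $e^{-dH_\lambda}$, where $H_\lambda$ is the operator of the form \eqref{form}. Related reductions to a one-dimensional diffusion appear in \cite{CD,HSY}. The main task is to invert the Laplace transform uniformly in $t$ and $d$. When the saddle point $\lambda$ stays away from zero, we use the spectral method of Nagaev \cite{Nag}. When $\lambda\to0$, the potential in \eqref{form} acts as a wall at distance about $\log(1/\lambda)$. We move this wall by exterior complex scaling, a technique from the theory of resonances \cite{AC,Sim}. This continues the matrix element analytically to a disc of radius comparable to $\log(1/\lambda)$ in the variable $\log\lambda$, and Cauchy's estimates on that large disc control the inversion.

Section \ref{s2} treats the resolvent. Theorem \ref{t1} is proved in Section \ref{s3}, and the annealed results in Section \ref{s4}. The letters $c,C$ denote non-random positive constants that may change from line to line, and $K_\nu$ is the modified Bessel function of the second kind.

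\section{Preliminary estimates for the resolvent}\label{s2}

Let $\zeta\in\mathbb C\setminus(-\infty,0]$ and $k=\sqrt{2\zeta}$, with $\Re k>0$. When $\zeta$ is real we call it $\lambda$. The equation $\mathcal Lu=\zeta u$ is the system
\begin{equation}\label{sys}
u'=e^Wg,\qquad g'=k^2e^{-W}u.
\end{equation}
Almost surely, $e^W$ and $e^{-W}$ have infinite integrals on both half-lines. We recall some classical facts, valid for every such continuous $W$; see \cite[Chapter 4]{IM} and \cite{KW}.

Up to constant factors, there are unique solutions $u_\pm$ that belong to $L^2(\mu)$ near $\pm\infty$. Put
\[
z_-(x,\zeta)=u_-'(x)/u_-(x),\qquad z_+(x,\zeta)=-u_+'(x)/u_+(x).
\]
For $\zeta=\lambda>0$ the functions $u_\pm$ and $z_\pm$ are positive, and $\bE^x[e^{-\lambda\tau_y}]=u_-(x)/u_-(y)$ for $x\le y$. The quantity $2/z_\pm(x,\zeta)$ is the diagonal resolvent density of the diffusion reflected at $x$. Hence there are positive measures $m^x_\pm$ with
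\begin{equation}\label{stj}
\frac1{z_\pm(x,\zeta)}=\int_{[0,\infty)}\frac{m^x_\pm(\mathrm d\xi)}{\zeta+\xi}.
\end{equation}
For $x\le y$, the Laplace transform of $p(\cdot,x,y)$ extends holomorphically to
\begin{equation}\label{green}
G_\zeta(x,y)=\frac2{z_-(y,\zeta)+z_+(y,\zeta)}\,\frac{u_-(x)}{u_-(y)},\qquad\text{and}\qquad p(t,x,y)=\frac1{2\pi i}\int e^{\zeta t}G_\zeta(x,y)\dd\zeta.
\end{equation}
The integral is over any contour that passes to the right of $(-\infty,0]$ and goes to infinity in the directions $e^{\pm2\pi i/3}$. The case $x\ge y$ follows by reflection.

\begin{lemma}\label{ct}
There is an absolute constant $C$ such that, for $|\arg\zeta|\le3\pi/4$ and $x\le y$,
\begin{align}
\Big|\frac{u_-(x)}{u_-(y)}\Big|&\le Ce^{-d\Re k+(W(x)-W(y))/2}\Big(\frac{z_-(y,|\zeta|)}{z_-(x,|\zeta|)}\Big)^{1/2},\label{ct1}\\
|G_\zeta(x,y)|&\le Ce^{-d\Re k+(W(x)-W(y))/2}\big(z_-(x,|\zeta|)\,z_+(y,|\zeta|)\big)^{-1/2}.\label{ct2}
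\end{align}
\end{lemma}

\begin{proof}
By \eqref{stj}, $\arg z_\pm$ lies between $0$ and $\arg\zeta$, and $|z_\pm(\cdot,\zeta)|\asymp z_\pm(\cdot,|\zeta|)$. In particular, $\Re(z_-/k)\asymp|z_-/k|$ and $|z_-+z_+|\asymp|z_-|+|z_+|$. For $u=u_-$ put
\[
F=\Re\big(u\,\overline{g/k}\big)=e^{-W}|u|^2\Re(z_-/k).
\]
By \eqref{sys},
\[
F'=\Re k\,\big(e^W|g/k|^2+e^{-W}|u|^2\big)\ge2F\Re k.
\]
Thus $F(y)\ge e^{2d\Re k}F(x)$, which gives \eqref{ct1}. Now \eqref{ct2} follows from \eqref{green} and the inequality $\sqrt a/(a+b)\le1/\sqrt b$.
\end{proof}

For an interval $J$, write $\osc_JW=\sup_JW-\inf_JW$.

\begin{lemma}\label{zb}
For $\lambda>0$ and $x\in\R$, $\ |\log(z_\pm(x,\lambda)/k)|\le\log2+\osc_{[x-1/k,\,x+1/k]}W$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $z_-$. Let $u=u_-$ and $J=[x-1/k,x]$. Since $u$ and $g$ are positive and increasing, \eqref{sys} gives
\[
u(x)\ge\int_Je^Wg\ge\Big(g(x)-k^2u(x)\int_Je^{-W}\Big)\int_Je^W.
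\]
Hence $z_-(x)=e^{W(x)}g(x)/u(x)\le2k\exp(\osc_JW)$. The pair $(g,k^2u)$ solves \eqref{sys} with $-W$ in place of $W$, so the same bound holds for $k^2/z_-(x)$.
\end{proof}

The next lemma is known \cite{KT,BCGL,CD}; we include its short proof.

\begin{lemma}\label{kot}
For $\lambda>0$, the process $z=z_-(\cdot,\lambda)$ is a stationary solution of the It\^o equation
\[
\mathrm dz=z\dd W+(2\lambda+z/2-z^2)\dd x.
\]
Each of $z_\pm(x,\lambda)$ has the density $(2K_0(4k)z)^{-1}e^{-2z-2k^2/z}$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
The variable $z_-(x)$ is a fixed function of the increments of $W$ to the left of $x$, so $z$ is stationary and adapted. By \eqref{sys}, $v=\log(z/k)$ satisfies $\mathrm dv=\mathrm dW-2k\sinh v\dd x$. The only invariant law of this equation has density proportional to $e^{-4k\cosh v}$. The claim for $z_+$ follows by reflection.
\end{proof}

For $x\ge0$ set
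\[
q(t,x)=\Ee[p(t,0,x)],\qquad\hat q(\zeta,x)=\Ee[G_\zeta(0,x)].
\]
By stationarity and symmetry, $\Ee[p(t,x,y)]=q(t,d)$. The variables $z_-(0)$, $W(x)$ and $z_+(x)$ are independent, and $\Ee[z_\pm^{-1/2}]=k^{-1/2}K_{1/2}(4k)/K_0(4k)$. Therefore \eqref{ct2} gives, for every $\eta>0$,
\begin{equation}\label{crude}
|\hat q(\zeta,x)|\le C_\eta|\zeta|^{-1/2}\exp\big(x/8-x\Re\sqrt{2\zeta}\,\big),\qquad|\zeta|\ge\eta,\quad|\arg\zeta|\le3\pi/4.
\end{equation}
The same bound holds for $\Ee|G_\zeta(0,x)|$. Hence $\hat q(\cdot,x)$ is holomorphic in $|\arg\zeta|<3\pi/4$, and for contours as above lying in this sector,
\begin{equation}\label{inv}
q(t,x)=\frac1{2\pi i}\int e^{\zeta t}\hat q(\zeta,x)\dd\zeta.
\end{equation}

\section{Quenched heat kernel estimates for small times}\label{s3}

Fix $T\ge1$ and $\eta\in(0,1)$. The constants $C$ in this section may depend on both. The estimates use the randomness of $W$ only through the following lemma, in which $\Var_J$ denotes total variation on $J$.

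\begin{lemma}\label{var}
Almost surely there are $R_0\ge3$ and a step function $\widetilde W$ with $|W-\widetilde W|\le\eta$ such that, for every compact interval $J$ and every $v\in J$,
\[
\osc_JW+\Var_J\widetilde W\le C\Big(1+|J|+\sqrt{|J|\log(R_0+|v|)}\Big).
\]
\end{lemma}

\begin{proof}
Starting from $\sigma_0=0$ and moving outwards in both directions, let $(\sigma_j)_{j\in\mathbb Z}$ be the successive points at which $W$ has moved by $\eta$. Between two consecutive points, let $\widetilde W$ be the value of $W$ at the one closer to the origin. It suffices to bound the number of points $\sigma_j$ in $J$.

The gaps $\sigma_{j+1}-\sigma_j$ are i.i.d., with Laplace transform $1/\cosh(\eta\sqrt{2s})\le2e^{-\eta\sqrt{2s}}$. By Chernoff's bound, $\Pp(\sigma_{j+n}-\sigma_j\le a)\le2^ne^{-n^2\eta^2/(2a)}$. So the inequality
\[
n^2\eta^2\le2(\sigma_{j+n}-\sigma_j)\big(n+2\log(R+|j|)\big)
\]
with $R=2$ fails with probability at most $(2/e)^n(2+|j|)^{-2}$. By the Borel--Cantelli lemma, it holds for all $j\in\mathbb Z$ and $n\ge1$ with a finite random $R$. By the law of large numbers, $R+|j|\le(R_0+|\sigma_j|)^2$ for all $j$, with a finite random $R_0\ge3$. If $\sigma_j,\dots,\sigma_{j+n}\in J$, we obtain
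\[
n^2\eta^2\le2|J|\big(n+4\log(R_0+|v|)+4|J|\big).
\]
Solving for $n$ proves the lemma.
\end{proof}

Given $x,y\in\R$, put $\ell=\log(R_0+|x|+|y|)$ and $\Xi(h)=1+h+\sqrt{h\ell}$. Since $\sqrt{h\ell}=(h^2/t)^{1/4}(t\ell^2)^{1/4}$, Young's inequality gives
\begin{equation}\label{young}
\Xi(h)\le\delta h^2/t+C_\delta\Delta,\qquad h\ge0,\quad\delta>0,\quad0<t\le T.
\end{equation}
Write $\Phi(k)=\bE^x[e^{-k^2\tau_y/2}]$. In the next two proofs we may assume $x\le y$, by reflection.

\subsection{Upper bound}

\begin{proposition}\label{qu}
Almost surely, for all $x,y\in\R$ and $t\in(0,T]$,
\[
\max\big\{\sqrt t\,p(t,x,y),\ \bP^x(\tau_y\le t)\big\}\le\exp\Big(-\frac{d^2}{2t}+\frac{W(x)-W(y)}2+C\Xi(\sqrt t)\Big).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{ct}, \ref{zb} and \ref{var}, for $|k|\ge t^{-1/2}$ and $|\arg k|\le\pi/3$,
\begin{equation}\label{up}
|k\,G_\zeta(x,y)|+\Big|\frac{u_-(x)}{u_-(y)}\Big|\le\exp\Big(-d\Re k+\frac{W(x)-W(y)}2+C\Xi(\sqrt t)\Big).
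\end{equation}
In \eqref{green} take the contour $k=d/t+t^{-1/2}+se^{\pm i\pi/3}$, $s\ge0$. On it, $\mathrm d\zeta=k\dd k$ and
\[
\Re\Big(\frac{k^2t}2-kd\Big)=-\frac{d^2}{2t}+\frac12+\frac{s\sqrt t}2-\frac{s^2t}4.
\]
Integrating in $s$ gives the bound for $p$. The other bound follows from $\bP^x(\tau_y\le t)\le e^{k^2t/2}\Phi(k)$ with $k=d/t+t^{-1/2}$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{ql}
There is an absolute constant $C_0$ such that, almost surely, for all $x,y\in\R$ and $t\in(0,T]$,
\[
\bP^x(\tau_y\le t)\ge\exp\Big(-(1+C_0\sqrt\eta)\frac{d^2}{2t}-C\Delta\Big),\qquad p(t,y,y)\ge t^{-1/2}e^{-C\Delta}.
\]
\end{proposition}

\begin{proof}
(i) Let $k\ge t^{-1/2}$ and $u=u_-$, and put
\[
Q=e^{-\widetilde W/2}u+e^{\widetilde W/2}g/k=e^{-\widetilde W/2}u\,\big(1+e^{\widetilde W-W}z_-/k\big).
\]
Between the jumps of $\widetilde W$ we have $Q'\le ke^\eta Q$, by \eqref{sys}. A jump of $\widetilde W$ of size $\pm\eta$ multiplies $Q$ by at most $e^{\eta/2}$. Hence
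\[
u(y)/u(x)\le\big(1+e^\eta z_-(x)/k\big)\exp\big(e^\eta kd+\Var_{[x,y]}\widetilde W\big).
\]
Combining this with \eqref{up} and Lemmas \ref{zb} and \ref{var}, we get
\begin{equation}\label{Phi}
-e^\eta kd-D\le\log\Phi(k)\le-kd+D,\qquad k\ge t^{-1/2},
\end{equation}
where $D=C\,\Xi(d+\sqrt t)\ge1$.

Define $h>0$ by $h^2t=10\eta d^2/t+2D+1$, and take $k=d/t+2h$. Then
\[
\bE^x[e^{-k^2\tau_y/2};\tau_y>t]\le e^{-(k^2-(k-h)^2)t/2}\,\Phi(k-h)\le e^{-kd-3h^2t/2+D}\le\tfrac12\Phi(k).
\]
The last step uses \eqref{Phi} and $(e^\eta-1)kd\le10\eta d^2/t+h^2t/2$. Let $\nu=1+\sqrt\eta$ and $\nu'=\nu/(\nu-1)$. By H\"older's inequality,
\[
\tfrac12\Phi(k)\le\bP^x(\tau_y\le t)^{1/\nu'}\,\Phi(k\sqrt\nu)^{1/\nu}.
\]
So \eqref{Phi} yields
\[
\log\bP^x(\tau_y\le t)\ge-\nu'\big[(e^\eta-\nu^{-1/2})kd+2D+1\big].
\]
Here $\nu'(e^\eta-\nu^{-1/2})\le\frac12+5\sqrt\eta$ and $kd\le(1+11\sqrt\eta)d^2/t+3D/\sqrt\eta$. Estimating $D$ by \eqref{young} with a small $\delta$ proves the first inequality.

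(ii) Let $R=A\sqrt{t\Delta}$ with $A\ge1$. By Proposition \ref{qu}, Lemma \ref{var} and \eqref{young},
\[
\bP^y(\tau_{y\pm R}\le t)\le e^{-R^2/(2t)+C\Xi(R)}\le e^{-R^2/(4t)+C\Delta},
\]
with $C$ independent of $A$. Fix $A$ so that the right side is at most $1/4$. Then $X(t/2)\in[y-R,y+R]$ with $\bP^y$-probability at least $1/2$. By the Cauchy--Schwarz inequality,
\[
p(t,y,y)=e^{-W(y)}\int p^X(t/2,y,v)^2\mu(\mathrm dv)\ge\frac{e^{-W(y)}}{4\mu([y-R,y+R])}\ge\frac{e^{-C\Xi(R)}}{8R}.
\]
Another application of \eqref{young} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) The upper bound follows from Proposition \ref{qu}, the estimate $|W(x)-W(y)|\le C\Xi(d)$ and \eqref{young}. The function $p(\cdot,y,y)$ is non-increasing, so the strong Markov property gives $p(t,x,y)\ge\bP^x(\tau_y\le t)\,p(t,y,y)$. The lower bound now follows from Proposition \ref{ql} with $C_0\sqrt\eta\le\varepsilon$.

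(ii) Fix $t$ and let $b=b_n=(\log n/(4t))^{1/3}$. By the Cameron--Martin formula, for each $m$ the event
\begin{equation}\label{slope}
|W(m+v)-W(m)+bv|\le1\quad\text{for all }|v|\le bt
\end{equation}
has probability at least $e^{-b^3t}\,\Pp(\sup_{|v|\le bt}|W(v)|\le1)=n^{-1/4-o(1)}$. The interval $[n,2n]$ contains $n^{1-o(1)}$ disjoint intervals of length $2bt$. By independence and the Borel--Cantelli lemma, almost surely \eqref{slope} holds at some $m=x_n\in[n,2n]$ for all large $n$. Note that $b^2t=4^{-2/3}t^{1/3}(\log n)^{2/3}$. For points near $x_n$ we have $\Xi(\sqrt t)=O(\sqrt{\log n})=o(b^2t)$.

Take $x=x_n$ and $y=x_n-\delta bt$ with $0<\delta<1$. Proposition \ref{qu} gives
\[
\log p(t,x,y)+cd^2/t\le\big(c\delta^2-\delta/2+o(1)\big)b^2t.
\]
A small $\delta=\delta(c)$ proves the claim for the $\liminf$.

Next let $\rho=bt/(16e^2)$. Starting from $x_n$, the mean exit time from $(x_n-2\rho,x_n+2\rho)$ is at most
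\[
2\int_{x_n}^{x_n+2\rho}\int_{x_n-2\rho}^ve^{W(v)-W(w)}\dd w\dd v\le4e^2\rho/b=t/4.
\]
By Proposition \ref{qu}, both $\bP^{x_n}(\tau_{x_n-2\rho}\le t)$ and $\bP^{x_n+2\rho}(\tau_{x_n+\rho}\le t)$ tend to zero. Hence, for large $n$,
\[
\int_{x_n+\rho}^\infty p(t,x_n,y)\dd y\ge\tfrac12.
\]
If the $\limsup$ were smaller than $c'$, this integral would be $O\big(\exp(-c\rho^2/(2t)+2c't^{1/3}(\log n)^{2/3})\big)$. This tends to zero when $c'$ is a small multiple of $c$, which is a contradiction.
\end{proof}

\section{Annealed heat kernel estimates}\label{s4}

In this section $x\ge0$, and $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\R_+,\mathrm dr)$. We consider $\hh_\lambda$ on all locally absolutely continuous $\phi\in L^2$ on which it is finite. It is a Dirichlet form, and the associated operator is
\[
H=H_\lambda=-\tfrac12\partial_r(1-e^{-r})\partial_r+4\lambda(e^r-1).
\]
By the Cauchy--Schwarz inequality,
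\begin{equation}\label{mod}
|\phi(r)-\phi(r')|^2\le2\hh_\lambda(\phi)\big(r'-r+|\log(1-e^{-r})|\big),\qquad0<r<r'.
\end{equation}
This and the growth of the potential show that $H$ has compact resolvent. They also show that the domain of $H$ contains every smooth function on $[0,\infty)$ that decays, with its derivatives, faster than any exponential.

The eigenvalues $0<E=E_1<E_2<\cdots$ are simple. Let $\phi_n$ be normalized eigenfunctions, with $\phi_1>0$. By perturbation theory \cite[Chapter VII]{Kato}, each $E_n$ is analytic in $\lambda$, and $E'>0$. Moreover $E''<0$, because $(e^r-1)\phi_1$ is not a multiple of $\phi_1$.

\subsection{The averaged resolvent}
With $k=\sqrt{2\lambda}$ and $w=4ke^{r/2}$, define
\[
L=L(\lambda)=2K_0(4k),\qquad f(r)=2K_0(w)/L,\qquad\Psi(r)=wK_1(w).
\]
Both $f$ and $\Psi$ take values in $(0,1]$, and
\begin{equation}\label{L}
L=\log(1/\lambda)-\log(8e^{2\gamma})+o(1)\qquad\text{as }\lambda\to0.
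\end{equation}
From $K_0'=-K_1$ and $(wK_1)'=-wK_0$ we get
\begin{equation}\label{ids}
f'=-\Psi/L,\qquad\Psi'=-8\lambda Le^rf,\qquad Hf=e^{-r}\Psi/(2L),\qquad H\Psi=4\lambda Le^rf.
\end{equation}

\begin{proposition}\label{rep}
Let $M(\lambda,x)=\langle\Psi,e^{-xH}(e^{-r}\Psi)\rangle$. For $\lambda>0$ and $x\ge0$,
\[
\hat q(\lambda,x)=4\langle e^rf,e^{-xH}f\rangle=\frac{M(\lambda,x)}{2\lambda L^2}.
\]
\end{proposition}

\begin{proof}
Let $z=z_-(\cdot,\lambda)$. For $a=4(e^r-1)\ge0$ put
\[
U(x,a)=\Ee\Big[\exp\Big(-\int_0^xz(v)\dd v-\frac a2z(x)\Big)\Big].
\]
By Lemma \ref{kot}, $U(0,a)=\Ee[e^{-az_+(x)/2}]=f(r)$. In \eqref{green} write $2/(z_-+z_+)=\int_0^\infty e^{-a(z_-+z_+)/2}\dd a$. Since $z_+(x)$ is independent of $(z(v))_{v\le x}$,
\[
\hat q(\lambda,x)=\int_0^\infty U(0,a)U(x,a)\dd a=4\langle e^rf,U(x,\cdot)\rangle.
\]
Inserting a factor $z(x)$ in the expectation defining $U$ amounts to applying $-2\partial_a$. So It\^o's formula gives
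\[
\partial_xU=\tfrac12(4+a)\,\partial_a(a\,\partial_aU)-\lambda aU,
\]
which is $\partial_xU=-HU$ in the variable $r$. Furthermore, $|\partial_a^jU|\le\Ee[z(0)^je^{-az(0)/2}]$, and the right side is bounded and decays faster than any power of $a$. Thus $U$ is a classical solution in $L^2$, and $U(x,\cdot)=e^{-xH}f$. This proves the first equality. The second follows from \eqref{ids} and the symmetry of $H$.
\end{proof}

Put
\[
N(\lambda,x)=e^{xE(\lambda)}M(\lambda,x),\qquad\Theta(v)=2e^{\pi^2v/8}\varphi(v).
\]
The function $\Theta$ is positive and continuous on $[0,\infty]$, with $\Theta(0)=1$.

\begin{lemma}\label{spec}
\begin{itemize}
\item[(i)] As $\lambda\to0$, we have $L^2E_n\to(2n-1)^2\pi^2/8$ for each $n$, and
\[
E=\frac{\pi^2}{8L^2}+o(L^{-3}),\qquad\sup_{x\ge0}\big|N(\lambda,x)-\Theta(x/L^2)\big|\to0.
\]
\item[(ii)] As $\lambda\to\infty$, we have $E_n/k\to2n-1$ for each $n$, $\ E=k+O(1/k)$, and $4k\langle f,\phi_1\rangle^2\to1$.
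\end{itemize}
\end{lemma}

\begin{proof}
We use a standard consequence of the min--max principle. Let $a_j$ and $a$ be closed non-negative forms with discrete spectrum, where $a$ has simple eigenvalues and need not be densely defined. Suppose that
\begin{itemize}
\item $a_j\to a$ pointwise on a core of $a$;
\item every sequence $\psi_j$ with $\|\psi_j\|+a_j(\psi_j)$ bounded has a subsequence converging in $L^2$ to some $\psi$ with $a(\psi)\le\liminf a_j(\psi_j)$.
\end{itemize}
Then the $n$-th eigenvalues converge, and so do the normalized eigenfunctions, with suitable signs.

\smallskip
\emph{Step 1: eigenfunctions as $\lambda\to0$.} After the unitary change of variable $r=Ly$, the form $L^2\hh_\lambda$ becomes
\[
\int_0^\infty\Big[\tfrac12(1-e^{-Ly})|\psi'|^2+4\lambda L^2(e^{Ly}-1)|\psi|^2\Big]\dd y.
\]
By \eqref{L}, the potential tends to $0$ locally uniformly on $[0,1)$ and to $\infty$ uniformly on $[1,\infty)$. By \eqref{mod}, a sequence of bounded norm and energy is equicontinuous on compact subsets of $(0,\infty)$, and is dominated near $0$ by $C(1+|\log y|)$. So both conditions hold with $a(\psi)=\frac12\int_0^1|\psi'|^2$, defined on the functions in $H^1(\R_+)$ that vanish on $[1,\infty)$. Hence
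\[
\epsilon_n:=L^2E_n\to\frac{(2n-1)^2\pi^2}8,\qquad\sqrt L\,\phi_n(Ly)\to\sqrt2\cos\frac{(2n-1)\pi y}2\,\mathbf 1_{[0,1]}(y).
\]
The second convergence holds in $L^2$ and locally uniformly on $(0,\infty)$. Use \eqref{mod} with $r'=\delta L$ and let $\delta\to0$. This shows that $\sqrt L\,\phi_n(r)\to\sqrt2$ for each fixed $r>0$. Averaging \eqref{mod} over $r'\in(r,r+L)$ and using $\|\phi\|^2\le CL^2\hh_\lambda(\phi)$, we also get
\begin{equation}\label{pt}
|\phi(r)|^2\le CL\,\hh_\lambda(\phi)\big(1+|\log(1-e^{-r})|\big)
\end{equation}
for every $\phi$ in the form domain.

\smallskip
\emph{Step 2: the limit of $N$.} Put $\alpha_n=L^{-1/2}\langle\Psi,\phi_n\rangle$ and $\beta_n=L^{1/2}\langle e^{-r}\Psi,\phi_n\rangle$. Then
\[
N(\lambda,vL^2)=\sum_n\alpha_n\beta_ne^{-v(\epsilon_n-\epsilon_1)}.
\]
We have $\Psi(Ly)\to\mathbf 1_{[0,1]}(y)$ in $L^2$, and $\Psi(r)\to1$ for fixed $r$. By Step 1 and dominated convergence,
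\[
\alpha_n\beta_n\to\frac{4(-1)^{n-1}}{(2n-1)\pi}.
\]
Moreover $\sum\alpha_n^2\le C$. By \eqref{pt}, $|\langle e^{-r}\Psi,\phi\rangle|^2\le CL\hh_\lambda(\phi)$ for all $\phi$, which means that $\sum\beta_n^2/\epsilon_n\le C$. So the terms with $n>n_0$ contribute at most $C\sup_{n>n_0}\sqrt{\epsilon_n}\,e^{-v(\epsilon_n-\epsilon_1)}$. It follows that $N(\lambda,vL^2)\to\Theta(v)$ uniformly on $[v_0,\infty)$, for each $v_0>0$.

Since $H\Psi\ge0$ and $e^{-xH}$ preserves positivity, $M(\lambda,x)$ is non-increasing in $x$. Also $M(\lambda,0)\le1=\Theta(0)$. Hence the convergence is uniform on $[0,\infty)$.

\smallskip
\emph{Step 3: the second term of $E$.} Let $\psi=\sin(\pi f/2)$. By \eqref{ids}, $H\psi-\frac{\pi^2}{8L^2}\psi=R_1+R_2$, where
\begin{align*}
R_1&=\frac{\pi e^{-r}\Psi}{4L}\cos\frac{\pi f}2-\frac{\pi^2e^{-r}\Psi^2}{8L^2}\,\psi,\\
R_2&=\frac{\pi^2}{8L^2}(\Psi^2-1)\psi+4\lambda(e^r-1)\Big(\psi-\frac{\pi f}2\cos\frac{\pi f}2\Big).
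\end{align*}
Since $1-f(r)=L^{-1}\int_0^r\Psi$, we have $L^2|R_1|\le C(1+r)e^{-r}$ and $L^2R_1\to\frac{\pi^2}8(r-1)e^{-r}$. The limit has integral zero, so $\langle R_1,\phi_1\rangle=o(L^{-5/2})$ by Step 1. Next,
\[
|R_2|\le CL^{-3}\big[(1-w^2K_1(w)^2)K_0(w)+w^2K_0(w)^3\big].
\]
As $\mathrm dr=2\dd w/w$, this gives $\|R_2\|=O(L^{-3})$. Finally, $f(Ly)\to(1-y)_+$, so $\langle\psi,\phi_1\rangle\ge c\sqrt L$. Therefore
\[
E-\frac{\pi^2}{8L^2}=\frac{\langle R_1+R_2,\phi_1\rangle}{\langle\psi,\phi_1\rangle}=o(L^{-3}).
\]

\smallskip
\emph{Step 4: $\lambda\to\infty$.} In the variable $y=4kr$, the form $\hh_\lambda/k$ becomes
\[
\int_0^\infty\big[8k(1-e^{-y/(4k)})|\psi'|^2+2k(e^{y/(4k)}-1)|\psi|^2\big]\dd y.
\]
The first coefficient is at least $c(y\wedge1)$ and the second is at least $y/2$. So the two conditions hold with the Laguerre form $a(\psi)=\int[2y|\psi'|^2+\frac y2|\psi|^2]\dd y$. Its eigenvalues are $1,3,5,\dots$, and its ground state is $e^{-y/2}$. In this variable $f\to e^{-y/2}$ in $L^2$, which gives the claim on $\langle f,\phi_1\rangle$.

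Now let $b=4k(e^r-1)$ and $\psi=e^{-b/2}$. A direct computation gives $(H-k)\psi=(b/4-b^2/8)\psi$. We have $\mathrm dr=\mathrm db/(4k+b)$ and $\int_0^\infty(b/4-b^2/8)e^{-b}\dd b=0$. So the Rayleigh quotient of $\psi$ is $k+O(1/k)$, and $\|(H-k)\psi\|\le C\|\psi\|$. Since $E_2\sim3k$, Temple's inequality \cite[Theorem XIII.5]{RS} gives $E=k+O(1/k)$.
\end{proof}

By Lemma \ref{spec} and continuity, there is $\beta\in(0,1)$ such that $E_2(\lambda)\ge(1+\beta)E(\lambda)$ for all $\lambda>0$. This makes analytic perturbation theory uniform in $\lambda$.

\begin{lemma}\label{pert}
There are $\delta_0\in(0,1)$ and $C$, independent of $\lambda$, with the following property. Let $\hh^s$ be sesquilinear forms on the domain of $\hh_\lambda$, holomorphic in $s$, such that $|\hh^s(\phi)-\hh_\lambda(\phi)|\le\delta_0\hh_\lambda(\phi)$ for all $\phi$. Then the associated operator $H^s$ has a simple eigenvalue $E^s$ with $|E^s-E|\le\beta E/4$, which is the lowest one if $H^s$ is self-adjoint. This eigenvalue and its spectral projection $\Pi^s$ are holomorphic in $s$, and
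\[
\|\Pi^s\|\le C,\qquad\|e^{-xH^s}-e^{-xE^s}\Pi^s\|\le Ce^{-(1+\beta/2)xE},\quad x\ge0.
\]
\end{lemma}

\begin{proof}
Dividing the forms by $E$, we may assume $E=1$. Write $\hh^s(\phi,\psi)=\langle(1+B_s)H^{1/2}\phi,H^{1/2}\psi\rangle$, where $\|B_s\|\le2\delta_0$. Then
\[
(H^s-\xi)^{-1}=H^{-1/2}(1-\xi H^{-1}+B_s)^{-1}H^{-1/2}.
\]
Let $\xi$ lie outside the disc $|\xi-1|<\beta/4$ and outside the sector $|\arg(\xi-1-\beta/2)|<\pi/4$. By the spectral theorem, $\|(1-\xi H^{-1})^{-1}\|\le C(\beta)$. So for small $\delta_0$ the resolvent of $H^s$ is uniformly bounded on this set. The Riesz projection for the disc is holomorphic, and it has rank one, as one sees by shrinking $B_s$ to zero. For $x\ge1$ the estimate follows by integrating $e^{-x\xi}(H^s-\xi)^{-1}$ along the boundary of the sector. For $x\le1$ it follows from $\|e^{-xH^s}\|\le1$.
\end{proof}

The function $E'$ decreases to $0$. Hence, given $t>0$ and $x\ge0$, there is a unique $\lambda=\lambda(t,x)>0$ such that
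\begin{equation}\label{saddle}
\lambda t=1+\kappa,\qquad\text{where }\kappa=x\lambda E'(\lambda).
\end{equation}
By concavity, for all $\eta>0$,
\[
xE(\eta)-\eta t\le xE(\lambda)-\lambda t+(\eta-\lambda)(xE'(\lambda)-t)=xE(\lambda)-\lambda t+1-\eta/\lambda.
\]
Consequently,
\begin{equation}\label{leg}
0\le tI(x/t)-\big(xE(\lambda)-\lambda t\big)\le1.
\end{equation}

\subsection{The saddle point near zero}

\begin{proposition}\label{small}
As $\lambda\to0$, we have $\lambda E'(\lambda)\sim\pi^2/(4L^3)$. Moreover, uniformly over all $(t,x)$ satisfying \eqref{saddle},
\[
q(t,x)=(1+o(1))\,\frac{\Theta(x/L^2)}{2L^2}\,\frac{(1+\kappa)^\kappa}{\Gamma(1+\kappa)}\,e^{-xE(\lambda)}.
\]
\end{proposition}

The proof rests on the following continuation lemma.

\begin{lemma}\label{cs}
There are $\delta,\lambda_1,C>0$ such that the following holds for $\lambda\le\lambda_1$ and $x\ge0$. The functions $s\mapsto E(\lambda e^s)$ and $s\mapsto N(\lambda e^s,x)$ extend holomorphically from real $s$ to the disc $|s|<2\delta L$, where $L=L(\lambda)$. In this disc,
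\[
\Re E(\lambda e^s)\ge0,\qquad|E(\lambda e^s)|\le CL^{-2},\qquad|N(\lambda e^s,x)|\le C\sqrt L.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,\infty)$. Let $\delta\le1/12$ be small, let $|s|<2\delta L$, and put
\[
\rho(r)=r-s\chi(r/L).
\]
For real $s$, $\rho$ is a diffeomorphism of $\R_+$. The unitary map $\phi\mapsto\sqrt{\rho'}\,\phi\circ\rho$ transforms $\hh_{\lambda e^s}$ into
\[
\hh^s(\phi)=\int_0^\infty\Big[\frac{1-e^{-\rho}}{2\rho'^2}\Big(\phi'-\frac{\rho''}{2\rho'}\phi\Big)\Big(\bar\phi'-\frac{\rho''}{2\rho'}\bar\phi\Big)+4\lambda e^s(e^\rho-1)|\phi|^2\Big]\dd r.
\]
We use this formula to define $\hh^s$ for complex $s$. It is holomorphic in $s$, and we compare it with $\hh_\lambda$.

On $[0,L/3]$ we have $\rho=r$. On $[L/3,\infty)$, both $e^{-r}$ and $|e^{-\rho}|$ are at most $e^{-L/6}$, while $\rho'=1+O(\delta)$ and $\rho''=O(\delta/L)$. The difference of the potentials is
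\[
4\lambda e^r\big(e^{s(1-\chi(r/L))}-1\big)-4\lambda(e^s-1).
\]
It is $O(e^{-L/6})$ uniformly in $r$, by \eqref{L} and because the first term vanishes for $r\ge2L/3$. Since $\|\phi\|^2\le CL^2\hh_\lambda(\phi)$, we obtain
\[
|\hh^s(\phi)-\hh_\lambda(\phi)|\le C\big(\delta+L^2e^{-L/6}\big)\hh_\lambda(\phi).
\]
So Lemma \ref{pert} applies if $\delta$ and $\lambda_1$ are small. The eigenvalue $E^s$ is the required extension of $E(\lambda e^s)$, and $\|e^{xE^s}e^{-xH^s}\|\le C$.

For real $s$, the same unitary map sends the function $\Psi$ with parameter $\lambda e^s$ to
\[
\Psi_s=\sqrt{\rho'}\,w_sK_1(w_s),\qquad w_s=4k\exp\big(\tfrac12r+\tfrac12s(1-\chi(r/L))\big).
\]
Hence
\begin{equation}\label{Ns}
N(\lambda e^s,x)=e^{xE^s}\int_0^\infty\Psi_s\cdot e^{-xH^s}\big(e^{-\rho}\Psi_s\big)\dd r.
\end{equation}
The function $wK_1(w)$ is entire in $\log w$, so $\Psi_s$ is holomorphic in $s$. For $r\ge2L/3$ we have $\Psi_s=\Psi$. For $r\le2L/3$ we have $|w_s|\le Ce^{-L/12}$ and $|\log w_s|\le CL$, so the series of $K_1$ gives $|\Psi_s|\le C$. Also $|e^{-\rho}|\le e^{-r/2}$. Thus $\|\Psi_s\|\le C\sqrt L$ and $\|e^{-\rho}\Psi_s\|\le C$, and \eqref{Ns} is the required extension of $N$.
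\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
The functions $\xi\mapsto L^2E(\lambda e^{L\xi})$ are holomorphic and uniformly bounded on $|\xi|<2\delta$. For real $\xi$ they converge to $\pi^2/(8(1-\xi)^2)$, by Lemma \ref{spec}. By Vitali's theorem the derivatives at $0$ converge, which is the first assertion. In particular, $\kappa\asymp x/L^3$.

Let $\zeta=\lambda e^s$ with $|s|\le\delta L$ and $|\Im s|\le2\pi/3$. By Proposition \ref{rep} and the identity theorem,
\begin{equation}\label{cont}
\zeta\,\hat q(\zeta,x)=\frac{N(\lambda e^s,x)}{2L(\zeta)^2}\,e^{-xE(\lambda e^s)},\qquad L(\zeta)=2K_0(4\sqrt{2\zeta})=L-s+o(1).
\end{equation}
Lemma \ref{spec} gives $N(\lambda,x)\asymp1$. Cauchy's estimates in the disc of Lemma \ref{cs} then give
\[
N(\lambda e^s,x)=N(\lambda,x)\big(1+O(|s|L^{-1/2})\big),\qquad xE(\lambda e^s)=xE(\lambda)+\kappa s+O(\kappa|s|^2/L).
\]
With $Q=N(\lambda,x)e^{-xE(\lambda)}/(2L^2)$, it follows that
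\begin{equation}\label{err}
\zeta\,\hat q(\zeta,x)=Qe^{-\kappa s}\Big[1+O\Big(L^{-1/2}(1+|s|+\kappa|s|^2)\,e^{C\kappa|s|^2/L}\Big)\Big].
\end{equation}

In \eqref{inv} take the contour $\mathcal C$ made of the segment $s\in i[-2\pi/3,2\pi/3]$ and the half-lines $s\in\R_+\pm2\pi i/3$. Note that $\zeta t=(1+\kappa)e^s$. By the formulas of Hankel and Stirling,
\[
\frac1{2\pi i}\int_{\mathcal C}e^{(1+\kappa)e^s-\kappa s}\dd s=\frac{(1+\kappa)^\kappa}{\Gamma(1+\kappa)}=:P\asymp\frac{e^{1+\kappa}}{\sqrt{1+\kappa}}.
\]
On $\mathcal C$ we have
\[
\Re\big((1+\kappa)e^s-\kappa s\big)\le(1+\kappa)(1-c|s|^2).
\]
So by \eqref{err}, the part of $\mathcal C$ with $|s|\le\delta L$ contributes $QP(1+O(L^{-1/2}))$ to \eqref{inv}.

On the rest of the contour, $|\zeta|\ge\lambda e^{\delta L/2}$ and $|e^{\zeta t}|=e^{-|\zeta|t/2}$. Decreasing $\lambda_1$ if necessary, we bound $\hat q$ there as follows.
\begin{itemize}
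\item If $|\zeta|\le\lambda_1$, then Lemma \ref{cs} and \eqref{cont}, with $|\zeta|$ in place of $\lambda$, give $|\hat q(\zeta,x)|\le C/|\zeta|$.
\item If $|\zeta|\ge\lambda_1$, then \eqref{crude} gives $|\hat q(\zeta,x)|\le C|\zeta|^{-1/2}e^{|\zeta|t/8}$, because $x\le t/E'(\lambda)\le\lambda_1t$ for small $\lambda$.
\end{itemize}
Hence the rest contributes $O\big(\exp(-\frac18(1+\kappa)e^{\delta L/2})\big)$. This is $o(QP)$, since $QP\ge e^{-C(1+\kappa)L}$. Thus $q(t,x)=(1+o(1))QP$, and Lemma \ref{spec}(i) finishes the proof.
\end{proof}

\subsection{The saddle point away from zero}

\begin{proposition}\label{large}
Fix $\lambda_0>0$. For all $(t,x)$ satisfying \eqref{saddle} with $\lambda\ge\lambda_0$,
\[
q(t,x)\asymp t^{-1/2}e^{\lambda t-xE(\lambda)}.
\]
More precisely, let $A(\lambda)=4\langle e^rf,\phi_1\rangle\langle f,\phi_1\rangle$. As $\kappa\to\infty$, uniformly in $\lambda\ge\lambda_0$,
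\begin{equation}\label{br}
q(t,x)=(1+o(1))\,\frac{A(\lambda)}{\sqrt{2\pi x|E''(\lambda)|}}\,e^{\lambda t-xE(\lambda)}.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $k=\sqrt{2\lambda}$, and the constants depend on $\lambda_0$.

\smallskip
\emph{Step 1: near the real axis.} The forms $\hh_\zeta$ are sectorial and holomorphic for $\Re\zeta>0$, and $K_0$ has no zeros in the right half-plane. So the first formula of Proposition \ref{rep} extends to
\[
\hat q(\zeta,x)=4\int_0^\infty e^rf_\zeta\cdot e^{-xH_\zeta}f_\zeta\dd r,\qquad f_\zeta(r)=\frac{K_0(4\sqrt{2\zeta}\,e^{r/2})}{K_0(4\sqrt{2\zeta})}.
\]
For $|\zeta|\ge c$, the asymptotics of $K_0$ give $|f_\zeta(r)|\le C\exp(-c|\zeta|^{1/2}(e^{r/2}-1))$. Hence $\|e^rf_\zeta\|\,\|f_\zeta\|\le C|\zeta|^{-1/2}$. Lemma \ref{pert} applies in the disc $|\zeta-\lambda|<\delta_0\lambda$, and gives
\begin{equation}\label{near}
\hat q(\zeta,x)=A(\zeta)e^{-xE(\zeta)}+O\big(k^{-1}e^{-(1+\beta/2)xE(\lambda)}\big).
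\end{equation}
Here $A$ and $E$ are holomorphic in the disc, with $|A|\le C/k$ and $|E|\le Ck$.

By Lemma \ref{spec}(ii) and Vitali's theorem, $E(\lambda\xi)/k\to\sqrt\xi$ near $\xi=1$ as $\lambda\to\infty$, together with all derivatives. Also $A(\lambda)\ge4\langle f,\phi_1\rangle^2$. Using continuity and strict signs for bounded $\lambda$, we get for all $\lambda\ge\lambda_0$
\begin{equation}\label{orders}
E(\lambda)\asymp\lambda E'(\lambda)\asymp-\lambda^2E''(\lambda)\asymp k,\qquad A(\lambda)\asymp1/k,\qquad\kappa\asymp xk.
\end{equation}

\smallskip
\emph{Step 2: away from the real axis.} Fix $\delta>0$. We claim that, for $\zeta=\lambda(1+i\sigma)$ with $|\sigma|\ge\delta$,
\begin{equation}\label{far}
|\hat q(\zeta,x)|\le C|\zeta|^{-1/2}\exp\big(-xE(\lambda)-cx|\zeta|^{1/2}\big).
\end{equation}
We have $\Re\sqrt{2\zeta}=\sqrt{|\zeta|+\lambda}\ge k+c|\zeta|^{1/2}$ and $E(\lambda)\le k+C$. So \eqref{far} follows from \eqref{crude} when $|\zeta|$ is large.

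The remaining $\zeta$ form a compact set, and $\zeta\mapsto e^{-H_\zeta}$ is continuous in norm. It therefore suffices to show that $\|e^{-H_\zeta}\|<e^{-E(\lambda)}$ when $\sigma\ne0$. For $\psi_x=e^{-xH_\zeta}\psi$,
\[
\partial_x\|\psi_x\|^2=-2\hh_\lambda(\psi_x)\le-2E(\lambda)\|\psi_x\|^2.
\]
The compact operator $e^{-H_\zeta}$ attains its norm at some $\psi$. If this norm were $e^{-E(\lambda)}$, then $\psi_x$ would be a multiple of $\phi_1$ for all $x\in(0,1)$. Then $\phi_1$ would be an eigenfunction of $H_\zeta$, and $(e^r-1)\phi_1$ would be a multiple of $\phi_1$. This is impossible, so \eqref{far} holds.

\smallskip
\emph{Step 3: large $\kappa$.} Since $x>0$, \eqref{crude} allows us to move the contour in \eqref{inv} to the line $\zeta=\lambda(1+i\sigma)$, $\sigma\in\R$. For $|\sigma|\le\delta_0/2$, \eqref{saddle} and Cauchy's estimates give $A(\zeta)=A(\lambda)(1+O(|\sigma|))$ and
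\[
\zeta t-xE(\zeta)=\lambda t-xE(\lambda)+i\sigma-\tfrac12x\lambda^2|E''(\lambda)|\sigma^2+O(\kappa|\sigma|^3).
\]
By \eqref{orders}, $x\lambda^2|E''(\lambda)|\asymp\kappa$. Choose $\delta$ so small that the cubic term is at most half of the quadratic one for $|\sigma|\le\delta$. Substituting $\sigma=\kappa^{-1/2}\sigma'$, we see that the main term of \eqref{near} contributes the right side of \eqref{br}. This is of order
\[
k\kappa^{-1/2}e^{\lambda t-xE(\lambda)}\asymp t^{-1/2}e^{\lambda t-xE(\lambda)}.
\]
The error term of \eqref{near} and the range $|\sigma|\ge\delta$ contribute $O(ke^{-c\kappa}e^{\lambda t-xE(\lambda)})$, by \eqref{far}. This proves \eqref{br}, and the two-sided bound for $\kappa\ge\kappa_0$ with $\kappa_0$ large.

\smallskip
\emph{Step 4: $\kappa\le\kappa_0$.} Now $\lambda\asymp1/t$, $t\le C$, $x\le C\sqrt t$ and $|\lambda t-xE(\lambda)|\le C$. So we must show that $q(t,x)\asymp t^{-1/2}$. The upper bound follows from \eqref{crude} and \eqref{inv}, on the contour made of an arc of $|\zeta|=1/t$ and two rays. The lower bound follows from Theorem \ref{t1}(i), applied on an event $\{R_0\le R\}$ of probability at least $1/2$.
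\end{proof}

\subsection{Proofs of the annealed results}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $x=d$ in \eqref{saddle}, and fix $\lambda_0$ small.

If $\lambda\le\lambda_0$, then Proposition \ref{small}, Stirling's formula and \eqref{leg} give
\[
q(t,d)\asymp\frac{e^{-tI(d/t)}}{L^2\sqrt{1+\kappa}}\asymp\frac{e^{-tI(d/t)}}{\sqrt{L^4+dL}}.
\]
Since $\lambda t=1+\kappa\asymp1+d/L^3$, we have
\begin{equation}\label{LL}
cL^{-3}\le\lambda t/(1+d)\le C.
\end{equation}
Thus $\Lambda\asymp L$. Also $t=(1+\kappa)/\lambda\ge c(L^4+dL)$. This gives the stated estimate.

If $\lambda\ge\lambda_0$, then $t\le1/\lambda_0+dE'(\lambda_0)$. So $\Lambda\asymp1$ and $\Lambda^4+d\Lambda\ge ct$. The estimate follows from Proposition \ref{large} and \eqref{leg}.

It remains to study $I$. Clearly $I(0)=0$. By Lemma \ref{spec}, $|E(k^2/2)-k|\le C/(1+k)$ for all $k>0$. Hence
\[
\Big|vE(k^2/2)-\frac{k^2}2-\frac{v^2}2+\frac{(v-k)^2}2\Big|\le\frac{Cv}{1+k}\le C(1+|v-k|).
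\]
Taking the supremum over $k$ shows that $I(v)-v^2/2$ is bounded. For small $v$ we have $vE'(v)\le E(v)<1$, so the supremum defining $I(v)$ is attained at some $\lambda\le v$. Therefore
\[
vE\big(v/|\log v|^3\big)-v/|\log v|^3\le I(v)\le vE(v).
\]
By Lemma \ref{spec}(i), both sides are equivalent to $\pi^2v/(8\log^2v)$ as $v\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Since $d=o(t)$, equation \eqref{saddle} with $x=d$ forces $\lambda\to0$. Then $L\sim\log t$ by \eqref{LL}, and $\kappa=\theta+o(1)$ by Proposition \ref{small}. As $\theta$ is bounded, \eqref{L} and \eqref{saddle} give
\[
L=\log t-\log\big(8e^{2\gamma}(1+\theta)\big)+o(1).
\]
By Lemma \ref{spec}(i),
\[
dE(\lambda)=\frac{\pi^2d}{8\log^2t}+\theta\log\big(8e^{2\gamma}(1+\theta)\big)+o(1).
\]
Also $\Theta(d/L^2)\sim\Theta(d/\log^2t)$, because $\Theta$ is positive and continuous on $[0,\infty]$. Substituting these relations into Proposition \ref{small} proves the theorem.
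\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
For $d\le\log^3t$, part (i) follows from Theorem \ref{t3}, since the last factor there is $1+O(\theta)$ and $v\varphi(v)$ is bounded. For $d\ge\log^3t$ we have $tI(d/t)\ge dE(1/t)-1\ge c\log t$. So both terms in (i) tend to zero uniformly, by Theorem \ref{t2}. Part (ii) is the case $t\le1$ of Theorem \ref{t2}, because $\Lambda\ge1$ and $tI(d/t)=d^2/(2t)+O(t)$.
\end{proof}

\end{document}
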